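\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\ve}{\varepsilon}
\newcommand{\no}{\nabla_\omega}
\newcommand{\nx}{\nabla_x}
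\newcommand{\ini}{{\mathrm{in}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{From kinetic to fluid models of liquid crystals: convergence for non-uniform density and unprepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that, as the Deborah number $\ve$ tends to zero, solutions of the Doi-Navier-Stokes model converge to solutions of the Ericksen-Leslie system with non-uniform polymer density derived formally by Degond, Frouvelle and Liu. The result holds in every dimension, over the whole range of densities with a stable nematic phase, and as long as the limit solution is smooth. The initial data are smooth, but they need not be small or close to equilibrium. We only require that the collision dynamics drive them to the nematic phase at each point. After an initial layer, the error is of order $\ve$, and this rate is optimal. Across the layer the fluid velocity has a jump of order one, which we compute. We also show that the limit system is locally well-posed and that its energy and dissipation are nonnegative.
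\end{abstract}

\noindent{\bf Key words:} Doi equation, Deborah number, Ericksen-Leslie equations, non-uniform density, initial layer, generalized collision invariant.

\medskip
\noindent{\bf AMS Subject classification:} 35B25, 35Q35, 76A15, 82C40, 82D30.

\section{Introduction}

The Doi model describes a suspension of rigid polymer molecules by the distribution $f(x,\omega,t)$ of their positions and orientations, coupled to the velocity $u$ of the solvent. When the Deborah number $\ve$ is small, $f$ is expected to stay near a local equilibrium determined by a density $\rho$ and a director $\Omega$, and $(\rho,\Omega,u)$ should solve a system of Ericksen-Leslie type. Degond, Frouvelle and Liu \cite{DFL} identified this system in any dimension $n$ and for non-uniform $\rho$. Their theorem is formal: it assumes that the solutions exist and converge smoothly to a stable anisotropic equilibrium. Here we prove existence and convergence under assumptions on the initial data alone.

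To see what is involved, write the model schematically as
$$ \partial_t f+\dots=\frac1\ve\,\CC(f),\qquad \partial_t u+\dots=\frac1\ve\,\nx\cdot\sigma^0(f). $$
The collision operator $\CC$ conserves mass, but no conservation law is associated with $\Omega$. In \cite{DFL}, the missing law is replaced by a generalized collision invariant (GCI), a notion due to Degond and Motsch \cite{DM}. This identifies the limit but gives no bound on the solutions. Moreover, if $f$ starts away from equilibrium, the stress is of size $1/\ve$ during a time of order $\ve$. The initial velocity of the limit problem then need not be that of the kinetic problem.

For constant density and $n=3$, the limit was derived formally by Kuzuu and Doi \cite{KD} and by E and Zhang \cite{EZ}. It was justified by Wang, Zhang and Zhang \cite{WZZ}, whose theorem is the closest to ours. They consider infinitely thin rods and initial data that agree with a Hilbert expansion to high order. They also assume that the director avoids a fixed direction and that the interaction kernel has a nonnegative Fourier transform. Without the fluid, Liu and Wang \cite{LW} obtained convergence to weak solutions of the harmonic map heat flow. The equilibria in dimension $n$ were classified by Wang and Hoffman \cite{WH}. The conjecture on their stability, which is assumed in \cite{DFL} for $n\ge5$, was proved by Guan, Wang and Zhao \cite{GWZ}. For Vicsek-type models, rigorous limits based on GCI were obtained in \cite{JLZ,JXZ}.

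Our main goal is a convergence theorem for the full setting of \cite{DFL}: any dimension, any molecular shape and any density profile above the nematic threshold. It covers both the nonlocal Doi model and the truncated model for which the theorem of \cite{DFL} is stated. The data are not prepared, and the two additional assumptions of \cite{WZZ} are not needed. We do use more derivatives of the data than \cite{WZZ}.

The proof follows the classical scheme of a truncated expansion \cite{Caf} with an initial layer \cite{Lac}. We build the expansion from the GCI of \cite{DFL} and, as in \cite{WZZ}, we measure the remainder with the Hessian of the free energy. Three further ingredients give a uniform estimate.
\begin{itemize}
\item We subtract from the free energy a function of the density, so that equilibria of all densities become critical points. This removes the singular terms created by $\nx\rho$.
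\item We differentiate in time in a frame that rotates with the director. This removes the singular terms created by the motion of $\Omega$.
\item We add to the energy a weight that is of size $1/\ve$ in the initial layer but has bounded time integral.
\end{itemize}

A secondary goal is to settle three questions left open in \cite{DFL} about the limit system: the positivity of its elastic energy, the positivity of its dissipation, and its local well-posedness.

The paper is organized as follows. Section \ref{sec:model} recalls the model and Section \ref{sec:main} states the results. Section \ref{sec:equi} studies the relaxation to local equilibria. Approximate solutions are built in Section \ref{sec:gci} and the remainder is estimated in Section \ref{sec:rem}. Section \ref{sec:concl} concludes. Auxiliary results of Sections \ref{sec:main} and \ref{sec:rem} are proved in Appendices \ref{app:main} and \ref{app:rem}.

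\section{The scaled kinetic model}
\label{sec:model}

\subsection{The Doi-Navier-Stokes system}

Let $n\ge2$. The position $x$ lies in $\OO=({\mathbb R}/{\mathbb Z})^n$ or $\OO={\mathbb R}^n$. The orientation $\omega$ lies in the sphere $\Sp=\Sp^{n-1}$, whose measure is normalized to $1$. Physical distributions are even in $\omega$; this property is propagated and plays no role below. We set
$$ q=\omega\otimes\omega-\frac1n\mathrm{Id},\qquad \rho_f=\int_\Sp f\,d\omega,\qquad M_f=\int_\Sp qf\,d\omega,\qquad \Theta_f=\int_\Sp\omega^{\otimes4}f\,d\omega . $$
We use the conventions $(\nx u)_{ij}=\partial_iu_j$ and $(\nx\cdot\sigma)_j=\partial_i\sigma_{ij}$. The symmetric and antisymmetric parts of $\nx u$ are $E_u$ and $W_u$. We write $D_t=\partial_t+u\cdot\nx$ and $P_{\omega^\perp}=\mathrm{Id}-\omega\otimes\omega$, and $\mathbb P$ is the Leray projector.

Let $K\ge0$ be a radial Schwartz function on ${\mathbb R}^n$ with integral $1$. Put $K_R=R^{-n}K(\cdot/R)$ and $\beta=\frac1{2n}\int|x|^2K\,dx$. For $\ve\in(0,1]$ and $\vartheta\in[0,1]$, let $R=\sqrt{\vartheta\ve}$ and
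$$ \LL m=R^{-2}(m-K_R*m)\quad\text{if }\vartheta>0,\qquad \LL m=-\beta\Delta_xm\quad\text{if }\vartheta=0 . $$
Jeffery's field and the orientational fluxes are
\begin{gather*}
V_u=(\Lambda P_{\omega^\perp}E_u-W_u)\,\omega,\qquad J^0(f)=\no f-\alpha f\,\no(q:M_f),\\
J(f)=\frac1\ve J^0(f)+\alpha f\,\no(q:\LL M_f).
\end{gather*}
The collision operator is $\CC(f)=\no\cdot J^0(f)$. With a tangent vector field $J$ on $\Sp$ we associate the stress
\begin{equation}
\Sigma[J]=\int_\Sp\big(\Lambda(\omega\otimes J)_s+(\omega\otimes J)_a\big)d\omega,\quad\text{so that}\quad \Sigma[J]:\nx u=\int_\Sp J\cdot V_u\,d\omega .
\label{eq:Sigma}
\end{equation}
Here the indices $s$ and $a$ denote symmetric and antisymmetric parts. The system is
\begin{align}
&D_tf+\no\cdot(fV_u)=\no\cdot J(f),\label{eq:doi}\\
&D_tu+\nx p=\nu\Delta_xu+\kappa\nx\cdot\big(\zeta\Theta_f:E_u+\Sigma[J(f)]\big)+\kappa F(f),\qquad \nx\cdot u=0,\label{eq:ns}
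\end{align}
with the body force
$$ F(f)_i=\alpha\,\LL M_f:\partial_iM_f-\alpha\,\frac{n-1}{n}\,(\LL\rho_f)\,\partial_i\rho_f . $$
The parameters $\alpha,\nu,\kappa>0$, $\zeta\ge0$ and $\Lambda\in[-1,1]$ are arbitrary and fixed.

In the notation of \cite[Section 2.3]{DFL}, $M_f=\rho_fQ_f$, $\nu=1/\mathrm{Re}$ and $\kappa=1/(\mathrm{Re}\,\mathrm{Er})$. Up to gradients absorbed in the pressure, $\vartheta=1$ gives the nonlocal model with interaction range $\sqrt\ve$. The value $\vartheta=0$ gives the truncated model of the main theorem of \cite{DFL}, where the symmetric part of $\Sigma[J(f)]$ is rewritten by means of \eqref{eq:doi}.

\subsection{The singular part of the stress}

We call a flux $J$ \emph{torque-free} if $\int_\Sp J\cdot B\omega\,d\omega=0$ for every antisymmetric matrix $B$. We define
$$ \KK f=\frac{\kappa\Lambda}{2}\,{\mathbb P}\,\nx\cdot M_f . $$

\begin{lemma}[Stress of a torque-free flux]
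\label{lem:torque}
If $J$ is torque-free, then $\kappa\,{\mathbb P}\nx\cdot\Sigma[J]=-\KK(\no\cdot J)$. The flux $J^0(f)$ is torque-free for every $f$.
\end{lemma}

\begin{proof}
Integration by parts gives $M_{\no\cdot J}=-2\int(\omega\otimes J)_s$, and $\int(\omega\otimes J)_a=0$ if $J$ is torque-free. Hence $\Sigma[J]=-\frac\Lambda2M_{\no\cdot J}$. Next, $B\omega$ is divergence-free on $\Sp$, so
$$\int_\Sp J^0(f)\cdot B\omega\,d\omega=-2\alpha\,\mathrm{Tr}\Big(M_fB\big(M_f+\frac{\rho_f}n\mathrm{Id}\big)\Big)=0. \qedhere$$
\end{proof}

\section{Main result}
\label{sec:main}

\subsection{Preliminaries}

For a trace-free symmetric matrix $S$, let $G_S=e^{q:S}/\int_\Sp e^{q:S}d\omega$. For a unit vector $\Omega$, let $A_\Omega=\Omega\otimes\Omega-\frac1n\mathrm{Id}$ and $X=\omega\cdot\Omega$. We denote by $\langle\cdot\rangle$ the average with respect to $G_{\eta A_\Omega}$ and set
$$ S_2(\eta)=\frac{\langle nX^2-1\rangle}{n-1},\qquad S_4(\eta)=\frac{\langle3-6(n+2)X^2+(n+2)(n+4)X^4\rangle}{n^2-1}. $$
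By symmetry, $\langle q\rangle=S_2A_\Omega$. So for $\eta>0$, the function $\rho\,G_{\eta A_\Omega}$ is an equilibrium of $\CC$ exactly when $\alpha\rho=a(\eta):=\eta/S_2(\eta)$.

\begin{proposition}[Density and order]
\label{prop:a}
(i) There is $\eta^*\ge0$ such that $a'<0$ on $(0,\eta^*)$ and $a'>0$ on $(\eta^*,\infty)$. Moreover $a(\eta)>\eta$ and $a(0^+)=n(n+2)/2$.

(ii) We have $a'<1$ on $(0,\infty)$.
\end{proposition}

Part (i) is known \cite{GWZ,WH}. Both parts are proved in Appendix \ref{app:a}. We put $\rho^*=a(\eta^*)/\alpha$, and for $\rho>\rho^*$ we let $\eta=\eta(\rho)>\eta^*$ be the solution of $a(\eta)=\alpha\rho$.

\begin{definition}[Nematic equilibria and their basin]
Let
$$ \Gamma(\rho,\Omega)=\rho\,G_{\eta(\rho)A_\Omega},\qquad \EE=\{\Gamma(\rho,\Omega)\ |\ \rho>\rho^*,\ |\Omega|=1\}. $$
The basin $\BB$ is the set of smooth positive functions $f$ on $\Sp$ for which the solution of
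\begin{equation}
\partial_\tau\ff=\CC(\ff),\qquad \ff|_{\tau=0}=f,
\label{eq:hom}
\end{equation}
converges in $L^2(\Sp)$ to an element of $\EE$ as $\tau\to\infty$.
\end{definition}

Equation \eqref{eq:hom} is a semilinear heat equation. It preserves mass and positivity, so its drift is bounded and its solutions are global. By \cite{GWZ}, $\EE$ is the stable anisotropic branch conjectured in \cite{DFL}. At $\Gamma=\Gamma(\rho,\Omega)$ we have $\alpha M_\Gamma=\eta A_\Omega$. The tangent space $T_\Gamma\EE$ is spanned by $\partial_\rho\Gamma$ and by the derivatives with respect to $\Omega$,
$$ \Gamma'_b=2\eta\,\Gamma\,(\omega\cdot\Omega)(\omega\cdot b),\qquad b\perp\Omega . $$

\begin{definition}[Vector GCI \cite{DFL}]
Suppose that the largest eigenvalue of $M_f$ is simple, with unit eigenvector $\Omega_f$. Then $\vec\psi_f$ is the solution with zero mean of
\begin{equation}
\no\cdot(G_S\no\vec\psi_f)=G_S\,(\omega\cdot\Omega_f)\,P_{\Omega_f^\perp}\omega,\qquad S=\alpha M_f .
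\label{eq:gci}
\end{equation}
\end{definition}

The right-hand side is odd under the reflection in $\Omega_f^\perp$. Hence $\vec\psi_f$ exists and is odd under this reflection. It is orthogonal to $\Omega_f$, and it depends smoothly on $M_f$ when the sign of $\Omega_f$ is chosen continuously. At $f=\Gamma$ we put $\chi_b=2\eta\,\vec\psi_\Gamma\cdot b$. Then, for $b,b'\perp\Omega$,
\begin{equation}
\no\cdot(\Gamma\no\chi_b)=\Gamma'_b,\qquad \int_\Sp\Gamma\,\no\chi_b\cdot\no\chi_{b'}\,d\omega=\rho\,\gamma_1\,b\cdot b' .
\label{eq:chi}
\end{equation}
The second identity holds by symmetry and defines $\gamma_1(\rho)>0$. Finally, we set $c=\Lambda S_2/\gamma_1$ and
\begin{gather*}
\varsigma_1=\frac{S_2-S_4}{n+4},\qquad \varsigma_2=\frac1{n(n+2)}-\frac{2S_2}{n(n+4)}+\frac{S_4}{(n+2)(n+4)},\\
\alpha_1=(\zeta-\Lambda^2)S_4,\qquad \alpha_2=-\frac{\gamma_1+\Lambda S_2}2,\qquad \alpha_3=\frac{\gamma_1-\Lambda S_2}2,\\
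\alpha_4=\Lambda^2\frac{1-S_2}n+2(\zeta-\Lambda^2)\varsigma_2,\qquad \alpha_5=\frac{\Lambda^2+\Lambda}2S_2+2(\zeta-\Lambda^2)\varsigma_1,\qquad \alpha_6=\alpha_5-\Lambda S_2 .
\end{gather*}
These are the coefficients of \cite{DFL}, written in a form that also makes sense for $\Lambda=0$.

\subsection{Statement and comments}

The Ericksen-Leslie system of \cite{DFL} is
\begin{align}
&D_t\rho=0,\label{eq:el1}\\
&D_t\Omega+W_u\Omega=N,\qquad N:=c\,P_{\Omega^\perp}E_u\Omega+\frac{h}{\rho\gamma_1},\qquad h:=\frac{2\beta}{\alpha}\,\eta\,P_{\Omega^\perp}\Delta_x(\eta\Omega),\label{eq:el2}\\
&D_tu+\nx p=\nu\Delta_xu+\kappa\nx\cdot(\sigma_L+\sigma_E),\qquad\nx\cdot u=0,\label{eq:el3}
\end{align}
where $|\Omega|=1$, $\eta=\eta(\rho)$ and
\begin{align*}
\sigma_L&=\rho\big\{\alpha_1(\Omega\cdot E_u\Omega)\,\Omega\otimes\Omega+\alpha_2\Omega\otimes N+\alpha_3N\otimes\Omega\\
&\hspace{3cm}+\alpha_4E_u+\alpha_5\Omega\otimes E_u\Omega+\alpha_6E_u\Omega\otimes\Omega\big\},\\
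(\sigma_E)_{ij}&=-k_F\,\partial_i\Omega\cdot\partial_j\Omega-k_K\,\partial_i\rho\,\partial_j\rho,\qquad k_F=\frac{2\beta\eta^2}\alpha,\quad k_K=\frac{(n-1)\beta}{n\alpha}\big(\eta'(\rho)^2-\alpha^2\big).
\end{align*}

A function of $x$ or of $(x,\omega)$ is called \emph{smooth} if it belongs to $H^k$ for all $k$. When $\OO={\mathbb R}^n$, we fix a constant state $\Gamma(\rho_c,\Omega_c)\in\EE$, which is subtracted from distributions, densities and directors before taking Sobolev norms. A function depending also on $\tau\ge0$ is called \emph{evanescent} if, for some $\delta>0$, it is $O(e^{-\delta\tau})$ in $L^2$ together with each of its derivatives. A \emph{classical solution} of \eqref{eq:doi}-\eqref{eq:ns} is a solution in $C([0,T];H^{n+8})$ with $f\ge0$.

\begin{theorem}[Convergence of model \eqref{eq:doi}-\eqref{eq:ns}]
\label{thm:main}
Let $n\ge2$. Let $(f^\ini,u^\ini)$ be smooth, with $\nx\cdot u^\ini=0$ and $f^\ini(x,\cdot)\in\BB$ for all $x$. Let $\ff$ solve \eqref{eq:hom} with datum $f^\ini(x,\cdot)$ and let $\ff^\infty=\Gamma(\rho^+,\Omega^+)$ be its limit, so that $\rho^+=\rho_{f^\ini}$. Set
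\begin{equation}
\tilde f=\ff-\ff^\infty,\qquad u^+=u^\ini+\frac{\kappa\Lambda}2\,{\mathbb P}\,\nx\cdot\big(M_{f^\ini}-M_{\ff^\infty}\big).
\label{eq:jump}
\end{equation}

(i) The function $\tilde f$ is evanescent and $(\rho^+,\Omega^+,u^+)$ is smooth. System \eqref{eq:el1}-\eqref{eq:el3} with this initial datum has a unique smooth solution $(\rho,\Omega,u)$ on a maximal interval $[0,T^*)$, with $T^*>0$.

(ii) For all $T<T^*$ and $k\in{\mathbb N}$, there are $\ve_0,C>0$ with the following property. For all $\ve\le\ve_0$ and $\vartheta\in[0,1]$, System \eqref{eq:doi}-\eqref{eq:ns} with initial datum $(f^\ini,u^\ini)$ has a unique classical solution $(f^\ve,u^\ve)$ on $[0,T]$, and for all $t\in[0,T]$,
\begin{equation}
\big\|f^\ve(t)-\Gamma(\rho,\Omega)(t)-\tilde f(t/\ve)\big\|_{H^k(\OO\times\Sp)}+\big\|u^\ve(t)-u(t)+\KK\tilde f(t/\ve)\big\|_{H^k(\OO)}\le C\ve .
\label{eq:rate}
\end{equation}
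\end{theorem}

In particular, $(f^\ve,u^\ve)-(\Gamma(\rho,\Omega),u)$ is $O(\ve+e^{-\delta t/\ve})$. If $f^\ini$ is a local equilibrium, then $\tilde f=0$ and the error is $O(\ve)$ up to $t=0$.

\begin{remark}
The director $\Omega^+$ is defined up to sign. On ${\mathbb R}^n$ it has a smooth lift tending to $\Omega_c$. On the torus it has a smooth lift after doubling the period. We then work on the larger torus; by uniqueness, $(f^\ve,u^\ve)$ and $(\rho,A_\Omega,u)$ keep the original period.
\end{remark}

\begin{remark}
The set $\BB$ is open and contains $\EE$, including its metastable part (Lemma \ref{lem:layer}). For $n=2$, doubling the angle turns \eqref{eq:hom} into the dipolar model of Frouvelle and Liu \cite{FL}. Above the threshold, its solutions converge to an anisotropic state exactly when their initial first moment is nonzero. So for even positive data in dimension two, the hypothesis of the theorem just says that $\alpha\rho_{f^\ini}>4$ and $M_{f^\ini}\ne0$ everywhere.
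\end{remark}

\begin{proposition}[Sharpness]
\label{prop:sharp}
Let $\OO$ be the torus.

(i) The bound $C\ve$ in \eqref{eq:rate} cannot be replaced by $o(\ve)$, even for $k=0$.

(ii) The set $\BB$ cannot be replaced by a larger set of smooth positive functions.

(iii) If $\Lambda\ne0$, there are data with $u^\ini=0$ and $u^+\ne0$.
\end{proposition}

This proposition is proved in Section \ref{sec:sharp}.

\subsection{Energetics and well-posedness of the limit system}

For $E$ trace-free and symmetric and $b\perp\Omega$, let $\phi_{E,b}=\frac\Lambda2\,q:E+\chi_b$. We introduce the nonnegative symmetric form
$$ \fa(E,b\,;E',b')=\int_\Sp\Gamma\,\big(\no\phi_{E,b}\cdot\no\phi_{E',b'}+\zeta\,(q:E)(q:E')\big)\,d\omega . $$
We also set
$$ \fa_0(E,E')=\fa(E,cP_{\Omega^\perp}E\Omega\,;E',cP_{\Omega^\perp}E'\Omega),\qquad \Xi(\nx u)=c\,P_{\Omega^\perp}E_u\Omega-W_u\Omega . $$

\begin{proposition}[Positivity of the energy and of the dissipation]
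\label{prop:pos}
(i) We have $k_K>0$ for all $\rho>\rho^*$. Hence the Oseen-Frank energy of \cite{DFL}, which equals $\frac12\int(k_F|\nx\Omega|^2+k_K|\nx\rho|^2)\,dx$, is positive unless $\rho$ and $\Omega$ are constant.

(ii) For every divergence-free field $u'$,
\begin{equation}
\sigma_L:\nx u'=\fa(E_u,N\,;E_{u'},W_{u'}\Omega)=\fa_0(E_u,E_{u'})-h\cdot\Xi(\nx u').
\label{eq:sigL}
\end{equation}
The dissipation functional of \cite[Section 3.3]{DFL} equals
$$\int_\OO\Big(\nu|\nx u|^2+\kappa\,\fa_0(E_u,E_u)+\frac{\kappa|h|^2}{\rho\gamma_1}\Big)dx,$$
and each of its three terms is nonnegative.
\end{proposition}

For $n=3$, $\Lambda=1$ and $\zeta=\frac12$, the positivity of the dissipation is due to \cite{WZZ}.

\begin{proof}
(i) By Proposition \ref{prop:a}, $\eta'(\rho)=\alpha/a'(\eta)>\alpha$.

(ii) We use $\langle q\rangle=S_2A_\Omega$, its derivative with respect to $\Omega$, and the fourth moment computed in \cite[Appendix B.2]{DFL}. They give
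\begin{gather}
\langle E\omega\cdot E'\omega\rangle=S_2\,E\Omega\cdot E'\Omega+\frac{1-S_2}nE:E',\qquad \int_\Sp\Gamma'_b\;q:E\,d\omega=2\rho S_2\,b\cdot E\Omega,\label{eq:mom}\\
\langle(q:E)(q:E')\rangle=S_4(\Omega\cdot E\Omega)(\Omega\cdot E'\Omega)+4\varsigma_1E\Omega\cdot E'\Omega+2\varsigma_2E:E'.\nonumber
\end{gather}
Since $\no(q:E)=2P_{\omega^\perp}E\omega$, these identities and \eqref{eq:chi} yield
\begin{align*}
\rho^{-1}\fa(E,b\,;E',b')={}&\alpha_1(\Omega\cdot E\Omega)(\Omega\cdot E'\Omega)+\alpha_4E:E'+(\alpha_5+\alpha_6)E\Omega\cdot E'\Omega\\
&-\Lambda S_2(b\cdot E'\Omega+b'\cdot E\Omega)+\gamma_1b\cdot b' .
\end{align*}
This is the first equality in \eqref{eq:sigL}, because $\alpha_2+\alpha_3=\alpha_6-\alpha_5=-\Lambda S_2$ and $\alpha_3-\alpha_2=\gamma_1$. The formula also shows that $(E,cP_{\Omega^\perp}E\Omega)$ is $\fa$-orthogonal to every $(0,b')$, which gives the second equality. Finally,
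$$ \rho^{-1}\fa_0(E,E)=\alpha_1(\Omega\cdot E\Omega)^2+\alpha_4|E|^2+(\alpha_5+\alpha_6)|E\Omega|^2-\frac{\Lambda^2S_2^2}{\gamma_1}|P_{\Omega^\perp}E\Omega|^2 $$
is the expression appearing in \cite{DFL}. It is nonnegative because $\fa$ is.
\end{proof}

The next proposition is proved in Appendix \ref{app:wp}.

\begin{proposition}[Well-posedness]
\label{prop:wp}
(i) For smooth initial data with $\inf\rho>\rho^*$, $|\Omega|=1$ and $\nx\cdot u=0$, System \eqref{eq:el1}-\eqref{eq:el3} has a unique smooth solution on a maximal interval $[0,T^*)$.

(ii) Let $T<T^*$. The linearization of the system about this solution has a smooth solution on $[0,T]$ for all smooth initial data and right-hand sides. Here all director components are orthogonal to $\Omega$ and all velocity components are divergence-free.
\end{proposition}

\section{Relaxation to local equilibria}
\label{sec:equi}

In this section, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Sp)$. The letters $C$ and $\delta$ denote positive constants, which are uniform on compact subsets of $\EE$. The first lemma is due to \cite{WZZ} for $n=3$ and to \cite{GWZ} in general. We include a short proof.

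\begin{lemma}[Second variation]
\label{lem:hess}
Let $\Gamma\in\EE$ and $\rho_g=0$. Then $\int g^2/\Gamma\,d\omega\ge\alpha|M_g|^2$. Equality implies that $g=\Gamma'_b$ for some $b\perp\Omega$.
\end{lemma}

\begin{proof}
Consider the variance $\mathrm{Var}(q:S)$ under $G_{\eta A_\Omega}$ as a quadratic form on trace-free symmetric matrices. By symmetry it is diagonal on three subspaces: the multiples of $A_\Omega$, the matrices $\Omega\otimes b+b\otimes\Omega$ with $b\perp\Omega$, and the trace-free matrices acting on $\Omega^\perp$. With the function $\Upsilon>\frac1{n+2}$ of \eqref{eq:Ups}, the three eigenvalues are
$$ S_2'=\frac1a-\frac{\eta a'}{a^2}<\frac1a,\qquad \frac{2\langle X^2(1-X^2)\rangle}{n-1}=\frac1a,\qquad\frac{2\langle(1-X^2)^2\rangle}{n^2-1}=\frac{1-\Upsilon}{(n+1)\Upsilon a}<\frac1a . $$
Since $a=\alpha\rho$, the Cauchy-Schwarz inequality gives
$$ |M_g|^4=\Big(\int g\,(q-\langle q\rangle):M_g\Big)^2\le\rho\,\mathrm{Var}(q:M_g)\int\frac{g^2}\Gamma\le\frac{|M_g|^2}\alpha\int\frac{g^2}\Gamma . $$
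If equality holds in the lemma and $g\ne0$, then $M_g$ lies in the second subspace and $g$ is proportional to $\Gamma\,q:M_g$.
\end{proof}

The function $\log\Gamma-\alpha\,q:M_\Gamma$ depends on $\rho$ only; we call it $\mu_0(\rho)$. For $f>0$ with $\rho_f>\rho^*$, we define a modified chemical potential and its derivative:
\begin{equation}
\mu(f)=\log f-\alpha\,q:M_f-\mu_0(\rho_f),\qquad \HH_fg=\frac gf-\alpha\,q:M_g-\mu_0'(\rho_f)\rho_g .
\label{eq:mu}
\end{equation}
The operator $\HH_f$ is symmetric and $J^0(f)=f\no\mu(f)$. The reason for subtracting $\mu_0$ is that $\mu$ then vanishes on the whole of $\EE$. In particular, the linearized collision operator is
$$ L_\Gamma g:=D\CC(\Gamma)g=\no\cdot(\Gamma\no\HH_\Gamma g). $$
By \eqref{eq:chi} and the parity of $\vec\psi_\Gamma$, the following formula defines a projection onto $T_\Gamma\EE$:
$$ \Pi_\Gamma g=\rho_g\,\partial_\rho\Gamma+\Gamma'_b,\qquad b=-\frac{2\eta}{\rho\gamma_1}\int_\Sp g\,\vec\psi_\Gamma\,d\omega . $$

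\begin{lemma}[Linearized collision operator]
\label{lem:lin}
Let $\Gamma\in\EE$.

(i) The quantity $(\HH_\Gamma g,g)$ is comparable to $\|g-\Pi_\Gamma g\|^2$.

(ii) The kernel of $L_\Gamma$ is $T_\Gamma\EE$ and its range is $\ker\Pi_\Gamma$. Its inverse on $\ker\Pi_\Gamma$ preserves smoothness and depends smoothly on $\Gamma$.

(iii) If $\partial_\tau z=L_\Gamma z+\no\cdot Z+\Phi$, then $I=(\HH_\Gamma z,z)$ satisfies
\begin{equation}
I'+\delta I\le C(\|Z\|^2+\|\Phi\|^2),\qquad\|\partial_\tau\Pi_\Gamma z\|\le C(\|Z\|+\|\Phi\|).
\label{eq:gap}
\end{equation}
\end{lemma}

\begin{proof}
(i) Differentiating $\mu=0$ along $\EE$ shows that $\HH_\Gamma$ vanishes on $T_\Gamma\EE$. Applying Lemma \ref{lem:hess} to $g-\rho_g\partial_\rho\Gamma$, we find that $\HH_\Gamma\ge0$ and that its kernel is exactly $T_\Gamma\EE$. Since $\HH_\Gamma$ is a finite-rank perturbation of multiplication by $1/\Gamma$, the eigenvalue $0$ is isolated. This proves (i).

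(ii) The function $\varphi=\HH_\Gamma g$ is orthogonal to $\partial_\rho\Gamma$, whose integral is $1$. So Poincar\'e's inequality gives $\|\varphi\|\le C\|\no\varphi\|$, and $L_\Gamma$ and $\HH_\Gamma$ have the same kernel. Any $g'$ with zero mean can be written $g'=\no\cdot(\Gamma\no\varphi)$, with the additive constant in $\varphi$ fixed by $(\varphi,\partial_\rho\Gamma)=0$. Then $g'$ lies in the range of $L_\Gamma$ exactly when $(\varphi,\Gamma'_b)=0$ for all $b$. By \eqref{eq:chi}, this means $(g',\chi_b)=0$. The last assertion follows from elliptic regularity.

(iii) With $\varphi=\HH_\Gamma z$ we have $\frac12I'=-\int\Gamma|\no\varphi|^2-(Z,\no\varphi)+(\Phi,\varphi)$, and $I\le C\|\varphi\|^2\le C\|\no\varphi\|^2$. This gives the first inequality. The second follows from $\Pi_\Gamma L_\Gamma=0$.
\end{proof}

The description of the range in (ii) is equivalent to the identification of the GCI with $\ker L_\Gamma^*$ in \cite[Section 5.3]{DFL}.

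\begin{lemma}[Layer profiles]
\label{lem:layer}
(i) The set $\BB$ contains $\EE$ and is open, for the $L^2$ topology, among smooth positive functions. Under the hypotheses of Theorem \ref{thm:main}, $\ff^\infty$ is smooth, $\tilde f$ is evanescent and $\inf\ff>0$.

(ii) Let $z$ solve $\partial_\tau z=D\CC(\ff)z+\Phi$, with $z|_{\tau=0}$ smooth and $\Phi$ evanescent. Then $z-z^\infty$ is evanescent for some smooth $z^\infty$ with $z^\infty(x,\cdot)\in T_{\ff^\infty(x,\cdot)}\EE$.
\end{lemma}

\begin{proof}
\emph{Step 1: convergence of $\ff$ in $L^2$.} Let $\ff(0)$ be at small distance $d$ from $\EE$, and let $\Gamma$ be a nearest point. Then $z=\ff-\Gamma$ satisfies \eqref{eq:gap} with $\Phi=0$ and $\|Z\|\le C\|z\|^2$. Given $\tau_0$, for $d$ small enough we obtain
$$\|z\|\le Cd\ \text{ on }[0,\tau_0],\qquad I(\tau_0)\le Ce^{-\delta\tau_0}d^2+Cd^4,$$
with $C$ independent of $\tau_0$. Moreover, $\Gamma+\Pi_\Gamma z$ is within $Cd^2$ of $\EE$. Choosing $\tau_0$ large and then $d$ small, we get $\mathrm{dist}(\ff(\tau_0),\EE)\le d/2$. By iteration, $\ff$ stays within $Cd$ of $\Gamma$ and converges exponentially to a point of $\EE$. Since the flow is continuous, $\BB$ is open.

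The closure of $\{f^\ini(x,\cdot)\ |\ x\in\OO\}$ is a compact subset of $\BB$. Therefore
\begin{equation}
\|\tilde f(x,\cdot,\tau)\|\le Ce^{-\delta\tau}\,\mathrm{dist}(f^\ini(x,\cdot),\EE),
\label{eq:decay}
\end{equation}
and the last factor belongs to $L^2\cap L^\infty(\OO)$.

\emph{Step 2: the linear equation in $L^2$.} Fix $x$ and take $\Gamma=\ff^\infty(x,\cdot)$. By \eqref{eq:decay}, a solution of the equation in (ii) satisfies \eqref{eq:gap} with $\|Z\|\le Ce^{-\delta\tau}\|z\|$. Gronwall's lemma for $I+\|\Pi_\Gamma z\|^2$ gives, for any $\Phi$ and uniformly in $x$,
\begin{equation}
\|z(\tau)\|\le C\Big(\|z(0)\|+\int_0^\tau\|\Phi\|+\Big(\int_0^\tau\|\Phi\|^2\Big)^{1/2}\Big).
\label{eq:zb}
\end{equation}
If $\Phi$ is evanescent, we insert this bound in \eqref{eq:gap}. It follows that $z-\Pi_\Gamma z$ tends to $0$ and that $\Pi_\Gamma z$ converges, both exponentially fast in $L^2(\OO\times\Sp)$.

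\emph{Step 3: derivatives.} The parabolic energy estimate and interpolation on $\Sp$ show that $\ff$ is bounded in each $H^j(\Sp)$, uniformly in $(x,\tau)$. They then give
\begin{equation}
\frac d{d\tau}\|z\|_{H^j}^2+\|z\|_{H^j}^2\le C_j\big(\|z\|^2+\|\Phi\|_{H^j}^2\big).
\label{eq:zj}
\end{equation}
Each $(x,\tau)$-derivative of $\ff$ or $z$ solves the linear equation in (ii). Its source consists of derivatives of $\Phi$ and of terms bilinear in $(x,\tau)$-derivatives of lower order or of $\ff$. By induction using \eqref{eq:zb} and \eqref{eq:zj}, first for $\ff$ and then for $z$, all these derivatives grow at most polynomially in $\tau$ in $L^2\cap L^\infty(\OO;H^j(\Sp))$.

Now apply $\|\cdot\|_{H^k}^2\le C\|\cdot\|_{L^2}\|\cdot\|_{H^{2k}}$ on $\OO\times\Sp$ to the increments of $\ff$ and $z$ over time intervals of length at most $1$. We obtain exponential convergence in every $H^k$, with a rate independent of $k$. The $\tau$-derivatives decay by the equations. Finally, $\ff\ge e^{-C\tau}\inf f^\ini$ by the maximum principle, and $\ff\to\ff^\infty$ uniformly. Hence $\inf\ff>0$.
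\end{proof}

Lemma \ref{lem:layer} and Proposition \ref{prop:wp} prove part (i) of Theorem \ref{thm:main}.

\section{Generalized collision invariants and approximate solutions}
\label{sec:gci}

\subsection{The moment equations}

For a pair $(f,u)$ with $\nx\cdot u=0$, let $\RR_f$ be the left-hand side of \eqref{eq:doi} minus its right-hand side. Let $\RR_u$ be the Leray projection of the corresponding difference for \eqref{eq:ns}. We use the unknown $U=(f,v)$ with $v=u+\KK f$, and we set $\RR_v=\RR_u+\KK\RR_f$. By Lemma \ref{lem:torque}, the singular terms cancel in $\RR_v$, so that
\begin{equation}
\RR_f=\partial_tf-\frac1\ve\CC(f)-{\mathcal T}(U),\qquad\RR_v=\partial_tv-{\mathcal S}(U).
\label{eq:res}
\end{equation}
The maps $\CC$, $\mathcal T$ and $\mathcal S$ are polynomials of degree two acting on smooth functions. They depend on $\ve$ only through $\LL$. On smooth functions, $\LL$ has a Taylor expansion to any order in powers of $\vartheta\ve$, with leading term $-\beta\Delta_x$.

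The key property of the GCI \cite[Section 5.2]{DFL} is that $\int\CC(f)\vec\psi_f\,d\omega=0$, even when $f$ is not an equilibrium. Indeed, $\CC(f)=\no\cdot(G_S\no(f/G_S))$ with $S=\alpha M_f$. So by \eqref{eq:gci} the integral equals $P_{\Omega_f^\perp}M_f\Omega_f=0$. Consequently the moments
$$ \MM(U)=\Big(\int_\Sp\RR_f\,d\omega,\ \int_\Sp\RR_f\,\vec\psi_f\,d\omega,\ \RR_v\Big) $$
contain no negative power of $\ve$. We denote by $\MM_0$ their value at $\ve=0$.

For $y=(\rho,\Omega,u)$, let ${\mathcal U}(y)=(\Gamma,u+\KK\Gamma)$ with $\Gamma=\Gamma(\rho,\Omega)$. Let $r_1=D_t\rho$ and $r_2=D_t\Omega+W_u\Omega-N$, and let $r_3$ be the projected residual of \eqref{eq:el3}. The next lemma is the formal computation of \cite{DFL}, with the residuals kept.

\begin{lemma}[Moments at local equilibria]
\label{lem:moments}
We have
$$ \MM_0({\mathcal U}(y))=\Big(r_1,\ -\frac{\rho\gamma_1}{2\eta}\,r_2,\ r_3+\KK\big(r_1\partial_\rho\Gamma+\Gamma'_{r_2}\big)\Big). $$
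\end{lemma}

\begin{proof}
For an antisymmetric matrix $B$ and a divergence-free field $u$, direct differentiation gives
\begin{equation}
B\omega\cdot\no\Gamma=-\Gamma'_{B\Omega},\qquad\no\cdot(\Gamma V_u)=\no\cdot(\Gamma\no\phi_{E_u,W_u\Omega}).
\label{eq:rot}
\end{equation}
With $\LL=-\beta\Delta_x$ we have $J(\Gamma)=-\beta\Gamma\no(q:\Delta_x(\eta A_\Omega))$. Hence
$$ \RR_f=r_1\partial_\rho\Gamma+\Gamma'_{r_2}+\no\cdot(\Gamma\no\xi),\qquad\xi=\phi_{E_u,N}+\beta\,q:\Delta_x(\eta A_\Omega). $$
For $b\perp\Omega$ we have $b\cdot(\Delta_x(\eta A_\Omega))\Omega=b\cdot\Delta_x(\eta\Omega)$. So \eqref{eq:chi}, \eqref{eq:mom} and the definition of $N$ give
$$ \int_\Sp\Gamma'_b\,\xi\,d\omega=b\cdot(\rho\Lambda S_2E_u\Omega-\rho\gamma_1N+h)=0 . $$
By \eqref{eq:chi}, this says that $\no\cdot(\Gamma\no\xi)$ is orthogonal to $\vec\psi_\Gamma$. The first two components follow.

By \eqref{eq:rot}, it also says that $\Gamma\no\xi$ is torque-free. By Lemma \ref{lem:torque}, adding $\KK\no\cdot(\Gamma\no\xi)$ to $\RR_u$ therefore replaces $J(\Gamma)$ by $J(\Gamma)+\Gamma\no\xi=\Gamma\no\phi_{E_u,N}$ in the stress. For divergence-free $u'$, formulas \eqref{eq:Sigma}, \eqref{eq:rot} and \eqref{eq:sigL} give
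$$ \big(\zeta\Theta_\Gamma:E_u+\Sigma[\Gamma\no\phi_{E_u,N}]\big):\nx u'=\fa(E_u,N\,;E_{u'},W_{u'}\Omega)=\sigma_L:\nx u' . $$
Finally, up to a gradient, $F(\Gamma)$ is the divergence of
$$-\alpha\beta\Big(\partial_iM_\Gamma:\partial_jM_\Gamma-\frac{n-1}n\partial_i\rho\,\partial_j\rho\Big)=(\sigma_E)_{ij}.$$
This proves the formula for the third component.
\end{proof}

\subsection{Expansion to any order}

From now on, $T<T^*$ is fixed, $y_0=(\rho_0,\Omega_0,u_0)$ is the solution given by Theorem \ref{thm:main} (i), and $f_0=\Gamma(\rho_0,\Omega_0)$. In this subsection, $O(\ve^j)$ refers to every norm $C([0,T];H^k)$ and is uniform in $\vartheta$.

\begin{proposition}[Approximate solutions]
\label{prop:approx}
For every $\ell\ge1$ there is a function
$$ \bar U=\sum_{j=0}^\ell\ve^j\big(U_j(t)+\tilde U_j(t/\ve)\big),\qquad U_0={\mathcal U}(y_0),\qquad\tilde U_0=(\tilde f,0), $$
such that $\bar U(0)=(f^\ini,u^\ini+\KK f^\ini)$ and $\RR_f(\bar U),\RR_u(\bar U)=O(\ve^\ell)$. The $U_j=(f_j,v_j)$ are smooth and the $\tilde U_j=(\tilde f_j,\tilde v_j)$ are evanescent. They are independent of $\ve$ and polynomial in $\vartheta$.
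\end{proposition}

\begin{proof}
\emph{Step 1: outer terms.} We construct $U^{(j)}=\sum_{i\le j}\ve^iU_i$ such that
\begin{equation}
\RR_f(U^{(j)})=O(\ve^j),\qquad\MM(U^{(j)})=O(\ve^{j+1}).
\label{eq:ind}
\end{equation}
For $j=0$ this follows from Lemma \ref{lem:moments}. Suppose that it holds at rank $j-1$, and let $g$ be the coefficient of $\ve^{j-1}$ in $\RR_f(U^{(j-1)})$. The second condition shows that $g$ is orthogonal to $1$ and to $\vec\psi_{f_0}$. By Lemma \ref{lem:lin}, $g=L_{f_0}f_j^\perp$ for a smooth $f_j^\perp\in\ker\Pi_{f_0}$. We look for $U_j$ in the form
$$ U_j=(f_j^\perp,0)+D{\mathcal U}(y_0)y_j=(f_j^\perp+f_j^\parallel,v_j),\qquad f_j^\parallel\in T_{f_0}\EE . $$
Since $L_{f_0}f_j^\parallel=0$, the first condition in \eqref{eq:ind} holds for any $y_j$.

The coefficient of $\ve^j$ in $\MM(U^{(j)})$ is $D(\MM_0\circ{\mathcal U})(y_0)y_j$ plus a known smooth term. The second component of this coefficient is orthogonal to $\Omega_0$, because $\vec\psi_f\cdot\Omega_f=0$ and the coefficients of lower order vanish. The residuals $r_1,r_2,r_3$ vanish at $y_0$. So by Lemma \ref{lem:moments}, $D(\MM_0\circ{\mathcal U})(y_0)$ is the linearized Ericksen-Leslie operator followed by an invertible triangular map. By Proposition \ref{prop:wp} (ii), we can choose $y_j$ so that the coefficient vanishes. The initial values $f_j^\parallel(0)$ and $v_j(0)$ are still free.

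\emph{Step 2: layer terms.} With $U=U^{(\ell)}$ and $\tilde U=\sum\ve^j\tilde U_j$, consider the expression
$$\ve\,(\RR_f,\RR_v)(U+\tilde U)-\ve\,(\RR_f,\RR_v)(U).$$
By \eqref{eq:res}, each of its terms contains a factor $\tilde U$. We put $t=\ve\tau$, expand $\LL$ and the $U_i(\ve\tau)$ in powers of $\ve$, and cancel the coefficients of $\ve^0,\dots,\ve^\ell$.

At order zero, $\tilde U_0=(\tilde f,0)$ is a solution. By \eqref{eq:jump}, $U_0(0)+\tilde U_0(0)$ is the prescribed initial value. At order $j\ge1$, the equations are
$$ \partial_\tau\tilde f_j=D\CC(\ff)\tilde f_j+\big(D\CC(\ff)-L_{\ff^\infty}\big)f_j(0)+\Phi_j,\qquad\partial_\tau\tilde v_j=\Psi_j, $$
with $\tilde U_j(0)=-U_j(0)$. Here $\Phi_j$ and $\Psi_j$ are evanescent and are determined by the terms of rank less than $j$. We take $\tilde v_j=-\int_\tau^\infty\Psi_j$, which fixes $v_j(0)$. Next, $z=\tilde f_j+f_j^\parallel(0)$ must solve
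$$ \partial_\tau z=D\CC(\ff)z+\big(D\CC(\ff)-L_{\ff^\infty}\big)f_j^\perp(0)+\Phi_j,\qquad z(0)=-f_j^\perp(0). $$
The source is evanescent, and this problem does not involve $f_j^\parallel(0)$. We apply Lemma \ref{lem:layer} (ii) and choose $f_j^\parallel(0)=z^\infty$. Then $\tilde f_j$ is evanescent.

Performing Steps 1 and 2 alternately defines all the terms. The Taylor remainders in Step 2 are bounded by $C\ve^{\ell+1}(1+\tau)^{\ell+1}e^{-\delta\tau}$. Together with \eqref{eq:ind}, this gives the bound on the residuals.
\end{proof}

\section{Estimate of the remainder}
\label{sec:rem}

In this section, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\OO)$ or $L^2(\OO\times\Sp)$, and ${\mathbf H}^s=H^s(\OO;L^2(\Sp))$. Unless otherwise stated, constants are independent of $\ve$ and $\vartheta$. We need two auxiliary lemmas, which are proved in Appendix \ref{app:rem}.

\begin{lemma}[The operator $\LL$]
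\label{lem:L}
The operator $\LL$ is symmetric and nonnegative. Let $\|m\|_\LL^2=\|m\|^2+(\LL m,m)$. For any function $\phi(x)$ and any divergence-free field $u$,
\begin{gather*}
\|\LL m\|_{H^{-1}}\le C\|m\|_\LL\le C\|m\|_{H^1},\qquad\|\phi m\|_\LL\le C\|\phi\|_{W^{1,\infty}}\|m\|_\LL,\\
|(\LL m,u\cdot\nx m)|\le C\|\nx u\|_{L^\infty}\|m\|_\LL^2 .
\end{gather*}
\end{lemma}

\begin{lemma}[Local existence]
\label{lem:local}
Fix $\ve,\vartheta>0$ and an integer $s\ge n+5$. For smooth data with $f^\ini\ge0$, System \eqref{eq:doi}-\eqref{eq:ns} has a local smooth solution with $f\ge0$. It can be continued as long as it stays bounded in ${\mathbf H}^s\times H^s$.
\end{lemma}

\subsection{A uniform linear estimate}

Let $(\bar f,\bar u)$ be the approximate solution of Proposition \ref{prop:approx}, where $\bar u=\bar v-\KK\bar f$. Let $2\delta_0$ be a common decay rate of the $\tilde U_j$, and set
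$$ \lambda(t)=1+\ve^{-1}e^{-\delta_0t/\ve},\qquad\text{so that}\quad\lambda'\le0,\quad\ve\lambda\le2,\quad\int_0^T\lambda\,dt\le C . $$
The following bounds hold pointwise, and also for all $(x,\omega)$-derivatives:
\begin{equation}
\bar f-f_0=O(\ve\lambda),\quad\bar u-u_0=O(\ve\lambda),\quad\rho_{\bar f}-\rho_0=O(\ve),\quad\partial_t(\bar f-f_0)=O(\ve\lambda^2).
\label{eq:bar}
\end{equation}
We have $\bar f=\ff(t/\ve)+o(1)$ for $t\le\sqrt\ve$ and $\bar f=f_0+o(1)$ for $t\ge\sqrt\ve$. So $\bar f\ge\delta$ for small $\ve$. Since $\mu(f_0)=0$, we deduce
\begin{equation}
\HH_{\bar f}\nx\bar f=\nx\mu(\bar f)=O(\ve\lambda),\qquad J(\bar f)=O(\lambda).
\label{eq:key1}
\end{equation}
The first of these bounds would fail for non-uniform density without the term $\mu_0$ in \eqref{eq:mu}.

For a function $g(x,\omega)$, we write $r=\rho_g$ and $m=M_g$, and we define
\begin{gather*}
\varphi_g=\frac1\ve\HH_{\bar f}g+\alpha\,q:\LL m,\\
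\tn g^2=\frac1\ve(\HH_{\bar f}g,g)+C_0\lambda\big(\|m\|^2+\|r\|^2\big)+\alpha(\LL m,m)+(\LL r,r).
\end{gather*}
The last term has the opposite sign in the Hessian of the free energy. We can change this sign because the force due to the density will be absorbed by the viscosity.

\begin{lemma}[Coercivity]
\label{lem:coer}
For $C_0$ large and $\ve$ small, $\tn\cdot$ is a Hilbert norm, and
\begin{gather}
\delta\big(\lambda\|g\|^2+\|m\|_\LL^2+\|r\|_\LL^2\big)\le\tn g^2\le C\big(\ve^{-1}\|g\|^2+\|\nx g\|^2\big),\label{eq:coer}\\
\tn{\phi g}\le C\|\phi\|_{W^{1,\infty}}\tn g\quad\text{for }\phi=\phi(x),\qquad\|\LL m\|\le C\big(\|\no\varphi_g\|+\ve^{-1}\|g\|\big).\label{eq:mult}
\end{gather}
\end{lemma}

\begin{proof}
Let $\theta=\min(1,C_1\ve\lambda)$, which is comparable to $\ve\lambda$. By \eqref{eq:bar}, for $C_1$ large we have $1/\bar f\ge(1-\theta)/f_0+\delta\theta$. Since $\HH_{f_0}\ge0$, it follows that at each $x$,
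$$ \int_\Sp g\,\HH_{\bar f}g\,d\omega\ge\delta\theta\int_\Sp g^2d\omega-C\theta\big(|m|^2+r^2\big). $$
So for $C_0$ large, the first two terms of $\tn g^2$ are the $x$-integral of a form bounded below by $\delta\lambda\int_\Sp g^2d\omega$ at each point. With Lemma \ref{lem:L}, this gives \eqref{eq:coer} and the first part of \eqref{eq:mult}.

For the second part, $|\int_\Sp q\,\varphi_g\,d\omega|\le C\|\no\varphi_g\|_{L^2(\Sp)}$ because $q$ has zero mean. Moreover, $\int_\Sp q\,(q:\LL m)\,d\omega$ is a positive multiple of $\LL m$.
\end{proof}

We set $\NN(g,w)=\|w\|^2+\kappa\tn g^2$ and $\II(g,w)=\|w\|_{H^1}^2+\|\no\varphi_g\|^2$.

\begin{proposition}[Linear stability]
\label{prop:stab}
Let $u$ be divergence-free with $\|u-\bar u\|_{W^{1,\infty}}\le\ve$. Suppose that $\nx\cdot w=0$ and
\begin{align}
&\partial_tg+u\cdot\nx g+w\cdot\nx\bar f+\no\cdot(\bar fV_w-\bar f\no\varphi_g)=\no\cdot Z_1+Z_2,\label{eq:L1}\\
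&\partial_tw+\nx p-\nu\Delta_xw-\kappa\nx\cdot\big(\zeta\Theta_{\bar f}:E_w+\Sigma[\bar f\no\varphi_g]\big)=Z_3 .\label{eq:L2}
\end{align}
Then
$$ \frac{d\NN}{dt}+\delta\,\II\le C\big(\lambda\NN+\|Z_1\|^2+\tn{Z_2}^2+\|Z_3\|_{H^{-1}}^2\big). $$
\end{proposition}

\begin{proof}
\emph{Step 1: the rotating frame.} Let $\dot\Omega=(\partial_t+u_0\cdot\nx)\Omega_0$ and $B=\dot\Omega\otimes\Omega_0-\Omega_0\otimes\dot\Omega$. Define
$$ \DD=\partial_t+u\cdot\nx+B\omega\cdot\no . $$
By \eqref{eq:el1} and \eqref{eq:rot}, $\DD f_0=(u-u_0)\cdot\nx f_0$. With \eqref{eq:bar}, this gives
\begin{equation}
\DD\bar f=O(\ve\lambda^2),\qquad D_t\rho_{\bar f}=\int_\Sp\DD\bar f\,d\omega=O(\ve\lambda^2).
\label{eq:key2}
\end{equation}
The field $(u,B\omega)$ is divergence-free on $\OO\times\Sp$. We have $\rho_{\DD g}=D_tr$ and $M_{\DD g}=D_tm-[B,m]$, where $[B,m]=Bm-mB$ satisfies $[B,m]:m=0$. Let $(\!(\cdot,\cdot)\!)$ be the inner product of $\tn\cdot$. Then
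\begin{align*}
\frac12\frac d{dt}\tn g^2={}&(\!(\DD g,g)\!)-\frac1{2\ve}\iint\frac{\DD\bar f}{\bar f^2}\,g^2-\frac1{2\ve}\int\mu_0''(\rho_{\bar f})(D_t\rho_{\bar f})\,r^2\\
&+\frac{C_0}2\lambda'\big(\|m\|^2+\|r\|^2\big)+\alpha\big(\LL m,[B,m]-u\cdot\nx m\big)-(\LL r,u\cdot\nx r).
\end{align*}
By \eqref{eq:key2}, the two terms with the factor $1/\ve$ are at most $C\lambda^2\|g\|^2\le C\lambda\tn g^2$. The term with $\lambda'$ is nonpositive. The last two terms are at most $C\tn g^2$ by Lemma \ref{lem:L}.

\emph{Step 2: the kinetic equation.} Equation \eqref{eq:L1} reads
$$ \DD g=Z_2-w\cdot\nx\bar f+\no\cdot Y,\qquad Y=\bar f\no\varphi_g-\bar fV_w+Z_1+gB\omega . $$
The first term contributes at most $\tn{Z_2}\,\tn g$ to $(\!(\DD g,g)\!)$. For the second, \eqref{eq:key1} and Lemma \ref{lem:L} give
$$ |(\!(w\cdot\nx\bar f,g)\!)|\le C\lambda\|w\|\,\|g\|+C\|w\|_{H^1}\big(\|m\|_\LL+\|r\|_\LL\big). $$
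The third has zero density, so
\begin{align*}
(\!(\no\cdot Y,g)\!)&=-(Y,\no\varphi_g)+C_0\lambda(M_{\no\cdot Y},m)\\
&\le-\iint\bar f|\no\varphi_g|^2+(\bar fV_w,\no\varphi_g)+C(\|Z_1\|+\|g\|)\|\no\varphi_g\|+C\lambda\|g\|\,\|Y\| .
\end{align*}
Here $\|Y\|\le C(\II^{1/2}+\|Z_1\|+\|g\|)$.

\emph{Step 3: the fluid equation.} We test \eqref{eq:L2} with $w$. By \eqref{eq:Sigma}, and since $\zeta\bar f\ge0$,
$$ \frac12\frac d{dt}\|w\|^2+\nu\|\nx w\|^2+\kappa(\bar fV_w,\no\varphi_g)\le\|Z_3\|_{H^{-1}}\|w\|_{H^1}. $$
We add $\kappa$ times the estimate of Steps 1 and 2. The terms $(\bar fV_w,\no\varphi_g)$ cancel. Young's inequality and the bound $\lambda^2\|g\|^2\le C\lambda\NN$ complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (ii)}

Fix an integer $s\ge\max(k+3,n+11)$ and take $\ell=2s+3$ in Proposition \ref{prop:approx}. Suppose first that $\vartheta>0$. Write the solution of Lemma \ref{lem:local} as $(f,u)=(\bar f+g,\bar u+w)$, so that $g(0)=0$ and $w(0)=0$.

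\medskip
\emph{Step 1: equations for the derivatives.} Since $J$ is quadratic,
$$J(f)-J(\bar f)=DJ(\bar f)g+\alpha g\,\no\big(q:(\LL-\ve^{-1})m\big).$$
The linear part has two expressions:
\begin{align*}
DJ(\bar f)g&=\bar f\no\varphi_g+g\,J(\bar f)/\bar f\\
&=\ve^{-1}\no g+\alpha g\,\no\big(q:(\LL-\ve^{-1})M_{\bar f}\big)+\alpha\bar f\,\no\big(q:(\LL-\ve^{-1})m\big).
\end{align*}
Let $\partial^\gamma$ be an $x$-derivative of order $j\le s$. Then $(\partial^\gamma g,\partial^\gamma w)$ solves \eqref{eq:L1}-\eqref{eq:L2} with
\begin{align*}
Z_1&=Y_\gamma-\partial^\gamma(gV_u)-[\partial^\gamma,\bar f]V_w,\\
Z_2&=-[\partial^\gamma,u]\cdot\nx g-[\partial^\gamma,\nx\bar f]\cdot w-\partial^\gamma\RR_f(\bar U),\\
Z_3&=\nx\cdot\big(\kappa\Sigma[Y_\gamma]+\kappa\zeta[\partial^\gamma,\Theta_{\bar f}]:E_w+\kappa\zeta\partial^\gamma(\Theta_g:E_u)-\partial^\gamma(u\otimes u-\bar u\otimes\bar u)\big)\\
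&\qquad+\kappa\partial^\gamma\big(F(f)-F(\bar f)\big)-\partial^\gamma\RR_u(\bar U),
\end{align*}
where
$$ Y_\gamma=(\partial^\gamma g)J(\bar f)/\bar f+[\partial^\gamma,DJ(\bar f)]g+\alpha\,\partial^\gamma\big(g\,\no(q:(\LL-\ve^{-1})m)\big). $$
Let $\NN_j$ and $\II_j$ be the sums of $\NN(\partial^\gamma g,\partial^\gamma w)$ and $\II(\partial^\gamma g,\partial^\gamma w)$ over $|\gamma|\le j$, and put $\NN_{-1}=0$. We claim that
\begin{equation}
\|Z_1\|^2+\tn{Z_2}^2+\|Z_3\|_{H^{-1}}^2\le C\big(\lambda\NN_j+\ve^{-2}\NN_{j-1}+\ve^{-2}\NN_s(\NN_s+\II_s)+\ve^{2\ell-1}\big).
\label{eq:sources}
\end{equation}
By \eqref{eq:coer}, the residuals contribute the last term. For the others, we use the following consequences of Lemmas \ref{lem:L} and \ref{lem:coer}:
\begin{equation}
\|\LL m\|_{H^{j-1}}^2+\|\LL r\|_{H^{j-1}}^2\le C\NN_j,\qquad\|\LL m\|_{H^s}^2\le C(\II_s+\ve^{-2}\NN_s).
\label{eq:Lm}
\end{equation}

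\emph{Terms linear in $(g,w)$.} Their squared norms are bounded as follows.
\begin{itemize}
\item By \eqref{eq:key1}, the first term of $Y_\gamma$ gives $C\lambda^2\|\partial^\gamma g\|^2\le C\lambda\NN_j$.
\item The commutators vanish for $j=0$. For $j\ge1$, the second expression of $DJ(\bar f)$ shows that $[\partial^\gamma,DJ(\bar f)]g$ gives $C(\ve^{-2}\|g\|_{{\mathbf H}^{j-1}}^2+\|\LL m\|_{H^{j-1}}^2)$.
\item By \eqref{eq:mult}, $\tn{[\partial^\gamma,\bar u]\cdot\nx g}^2\le C\NN_j$. By \eqref{eq:coer}, $\tn{[\partial^\gamma,\nx\bar f]\cdot w}^2\le C(\ve^{-1}\NN_{j-1}+\NN_j)$.
\item The linear part of $F(f)-F(\bar f)$ is a combination of $\LL m$, $\LL r$, $\nx m$ and $\nx r$ with smooth coefficients. By \eqref{eq:Lm}, its squared $H^{j-1}$ norm is at most $C\NN_j$.
\item The remaining terms give $C(\|g\|_{{\mathbf H}^j}^2+\|w\|_{H^j}^2)$.
\end{itemize}

\emph{Terms quadratic in $(g,w)$.} In each of them, one factor depends on $x$ only, up to fixed polynomials in $\omega$. So we can use the product rule $H^s\cdot{\mathbf H}^s\subset{\mathbf H}^s$ and, for the force, the fact that $H^{s-1}$ is an algebra. With \eqref{eq:Lm}, this bounds the quadratic parts of $Z_1$ and $Z_3$ as claimed.

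The quadratic part of $Z_2$ is a sum of terms $\partial^{\gamma_1}w\cdot\nx\partial^{\gamma_2}g$ with $|\gamma_1|\ge1$ and $|\gamma_1|+|\gamma_2|\le s$. If $|\gamma_1|\le s/2$, then $\|\partial^{\gamma_1}w\|_{W^{1,\infty}}\le C\|w\|_{H^s}$, and \eqref{eq:mult} gives the bound $C\NN_s^2$. Otherwise, $\nx\partial^{\gamma_2}g$ is bounded in $W^{1,\infty}(\OO;L^2(\Sp))$ by $C\|g\|_{{\mathbf H}^s}$, and \eqref{eq:coer} gives the bound $C\ve^{-1}\NN_s\II_s$. This proves \eqref{eq:sources}.

\medskip
\emph{Step 2: closing the estimate.} Let ${\mathbf N}=\sum_{j\le s}\ve^{2j}\NN_j$ and ${\mathbf I}=\sum_{j\le s}\ve^{2j}\II_j$. Take $\ve$ small. As long as ${\mathbf N}\le\ve^{4s+3}$, we have $\|w\|_{W^{1,\infty}}\le\ve$. Proposition \ref{prop:stab} and \eqref{eq:sources} then give
$$ {\mathbf N}'+\delta\,{\mathbf I}\le C\lambda{\mathbf N}+C\ve^{-4s-2}{\mathbf N}({\mathbf N}+{\mathbf I})+C\ve^{4s+5}\le C\lambda{\mathbf N}+\frac\delta2\,{\mathbf I}+C\ve^{4s+5}. $$
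Since ${\mathbf N}(0)=0$ and $\int_0^T\lambda\,dt\le C$, we get ${\mathbf N}\le C\ve^{4s+5}<\ve^{4s+3}$. By continuity and Lemma \ref{lem:local}, the solution exists on $[0,T]$, and
\begin{equation}
\|g\|_{{\mathbf H}^s}+\|w\|_{H^s}\le C\ve^{s+2}.
\label{eq:small}
\end{equation}

\emph{Step 3: derivatives in $\omega$.} The equation for $g$ can be written
$$ D_tg-\ve^{-1}\Delta_\omega g=\no\cdot(g\,{\mathcal V})+\Phi,\qquad{\mathcal V}=\alpha\no\big(q:(\LL-\ve^{-1})M_f\big)-V_u, $$
where
$$\Phi=\no\cdot\big(\alpha\bar f\,\no(q:(\LL-\ve^{-1})m)-\bar fV_w\big)-w\cdot\nx\bar f-\RR_f(\bar U).$$
Let $|\cdot|_i$ be the norm of $H^{s-2}(\OO;H^i(\Sp))$. By \eqref{eq:small}, $|g\,{\mathcal V}|_i\le C_i\ve^{-1}|g|_i$ and $|\Phi|_i\le C_i\ve^{s+1}$ for all $i$. The energy estimate gives
$$ \frac d{dt}|g|_i^2+\frac\delta\ve|g|_{i+1}^2\le\frac{C_i}\ve|g|_i^2+|\Phi|_i^2 . $$
We interpolate $|g|_i$ between $|g|_0$ and $|g|_{i+1}$ and use \eqref{eq:small}. This yields $|g|_i\le C_i\ve^{s+1}$. Thus $(g,w)=O(\ve^{s+1})$ in $H^{s-2}$, and in particular $f\ge\delta$. Estimate \eqref{eq:rate} now follows from the form of $\bar U$.

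\medskip
\emph{Step 4: the case $\vartheta=0$.} Fix $\ve\le\ve_0$ and let $\vartheta\to0$. The solutions are bounded in $L^\infty(0,T;H^{s-2})$. By the equations, their time derivatives are bounded in $L^\infty(0,T;H^{s-5})$. A subsequence therefore converges in $C([0,T];H^{s-3}_{\mathrm{loc}})$. The limit is a classical solution for $\vartheta=0$, and it satisfies the same bounds.

\medskip
\emph{Step 5: uniqueness.} Fix $\ve$ and $\vartheta$; in this step constants may depend on them. Let $(g,w)$ be the difference between our solution and another classical solution with the same data. Redefine $(\bar f,\bar u)$ as their half-sum. Then $\inf\bar f>0$, and $\inf\rho_{\bar f}>\rho^*$ because both densities are transported. Since the system is quadratic, $(g,w)$ solves exactly its linearization about $(\bar f,\bar u)$.

With $\lambda=1/\ve$ and $B=0$, the bounds \eqref{eq:key1} and \eqref{eq:key2} hold trivially, and Lemma \ref{lem:coer} holds for large $C_0$. So Proposition \ref{prop:stab} with $u=\bar u$, together with the linear estimates of Step 1 for $j=0$, gives $\NN'\le C\NN$. Hence $(g,w)=0$. \qed

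\subsection{Proof of Proposition \ref{prop:sharp}}
\label{sec:sharp}

(i) Take $u^\ini=0$ and $f^\ini=\Gamma(\rho(x_1),\Omega)$, with $\Omega$ constant and $\rho>\rho^*$ non-constant. Then $\tilde f=0$, $h=0$ and $\nx\cdot\sigma_E$ is a gradient. So the limit solution is stationary. Suppose that $f^\ve-f^\ini=o(\ve)$ in $C([0,T];L^2)$ along a sequence. Then $\CC(f^\ve)/\ve\to0$ in the sense of distributions. Passing to the limit in \eqref{eq:doi} gives
$$(\Delta_x\eta)\,\no\cdot\big(f^\ini\no(q:A_\Omega)\big)=0.$$
Hence $\eta$ is harmonic and therefore constant, a contradiction.

(ii) If $f^\ini$ is independent of $x$ and $u^\ini=0$, the solution is $f^\ve=\ff(t/\ve)$, $u^\ve=0$. For $t>0$, it converges to an element of $\EE$ only if $f^\ini\in\BB$.

(iii) Fix a constant $\rho>\rho^*$. Take $f^\ini=\rho\,G_{\hat\eta A_{e_1}}$ with $\hat\eta=\eta(\rho)+\delta\cos2\pi(x_1+x_2)$ and $\delta$ small. The limit $\ff^\infty$ is close to $\Gamma(\rho,e_1)$ and even in $\omega_1$, so it equals $\Gamma(\rho,e_1)$. Thus
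$$u^+=\frac{\kappa\Lambda\rho}2\,{\mathbb P}\big(A_{e_1}\nx S_2(\hat\eta)\big).$$
This is nonzero because $A_{e_1}(e_1+e_2)$ is not parallel to $e_1+e_2$. \qed

\section{Conclusion}
\label{sec:concl}

We have shown that the Ericksen-Leslie system with non-uniform density is the small Deborah number limit of the Doi-Navier-Stokes model in every dimension. The convergence holds at the optimal rate for all smooth data that relax pointwise to the nematic phase. The limit system is locally well-posed and dissipates a nonnegative energy. For data away from equilibrium, it must be started from the modified velocity \eqref{eq:jump}.

The theorem is restricted to smooth data and gives no information beyond the first singularity of the limit solution. It does not cover domains with boundaries. Nor does it cover data that leave $\BB$ at some points, where defects or isotropic-nematic interfaces may form. These situations would require an analysis on the spatial scale $\sqrt\ve$.

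\appendix
\begin{center}\bf\Large Appendices\end{center}

\section{Appendix to Section \ref{sec:main} on the limit system}
\label{app:main}

\subsection{Proof of Proposition \ref{prop:a}}
\label{app:a}

We have $\Delta_\omega X^2=2-2nX^2$ and $|\no X^2|^2=4X^2(1-X^2)$. Integration by parts therefore gives $\langle nX^2-1\rangle=2\eta\langle X^2(1-X^2)\rangle$. Since $1-S_2=\frac n{n-1}\langle1-X^2\rangle$, we obtain
\begin{equation}
a=\frac{n-1}{2\langle X^2(1-X^2)\rangle},\qquad a-\eta=a(1-S_2)=\frac n{2\Upsilon},\qquad\Upsilon:=\frac{\langle X^2(1-X^2)\rangle}{\langle1-X^2\rangle}.
\label{eq:Ups}
\end{equation}
The function $\Upsilon$ is the value of $\langle X^2\rangle$ in dimension $n+2$. So $\Upsilon(0)=\frac1{n+2}$, and $\Upsilon'$ is a variance, hence positive. This proves (ii), the inequality $a>\eta$ and the value of $a(0)$.

For the rest of (i), the identity $\langle X^2\rangle'=\langle X^4\rangle-\langle X^2\rangle^2$ becomes, in terms of $a$,
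$$ \eta a'=\frac{n+2}2\,a-\frac1n\big(a+(n-1)\eta\big)(a-\eta). $$
Differentiating, we get
$$ \eta a''+\Big(\frac{2a+(n-2)\eta}n-\frac n2\Big)a'=\frac an\big(2(n-1)S_2-(n-2)\big). $$
The coefficient of $a'$ equals $\frac{n+4}2$ at $\eta=0$. So there is a positive integrating factor $\varpi$, vanishing at $0$, such that $(\varpi a')'$ has the sign of $2(n-1)S_2-(n-2)$. The function $S_2$ increases strictly from $0$ to $1$. Hence $\varpi a'$ starts from $0$, decreases strictly on an initial interval (empty if $n=2$), and then increases strictly. It becomes positive because $a$ is unbounded. This proves (i). \qed

\subsection{Proof of Proposition \ref{prop:wp}}
\label{app:wp}

For constant density, the formulation \eqref{eq:sigL} and the cancellation used below go back to \cite{WZZ2}.

\medskip
\emph{Step 1: a linear parabolic system.} For $d:\OO\to{\mathbb R}^n$ and a divergence-free field $w$, consider
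\begin{equation}
\partial_td-k_1\Delta_xd-\Xi(\nx w)=\Phi_1,\qquad\partial_tw+\nx p-\nx\cdot\big({\mathsf A}\nx w-\kappa k_0\,\Xi^T\Delta_xd\big)=\Phi_2 .
\label{eq:par}
\end{equation}
Here $k_0,k_1$ are positive scalars bounded away from $0$, and $\partial_tk_0$ is bounded. The coefficients $\Xi$ and $\mathsf A$ are fields of linear maps, with ${\mathsf A}\xi:\xi\ge\nu|\xi|^2$. Let $s\ge n+5$, and assume that all coefficients belong to $L^\infty(0,T;H^{s+1})$ up to constants.

Test the equations with $\kappa(d-\nx\cdot(k_0\nx d))$ and $w$ respectively. The two terms $\kappa\int k_0\Delta_xd\cdot\Xi(\nx w)$ cancel. We are left with the derivative of $\frac12\int(\kappa|d|^2+\kappa k_0|\nx d|^2+|w|^2)$, a dissipation of at least $\int(\kappa k_0k_1|\Delta_xd|^2+\nu|\nx w|^2)$, and terms of lower order. We do the same for derivatives of order at most $s$. The commutators are bounded in $L^2\times H^{-1}$ by $C(\|d\|_{H^{s+1}}+\|w\|_{H^s})$.

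For $j=0$ and $j=s$, the quantity ${\mathcal Y}_j=\|d\|_{H^{j+1}}^2+\|w\|_{H^j}^2$ therefore satisfies
\begin{equation}
{\mathcal Y}_j(t)+\int_0^t{\mathcal Y}_{j+1}\le C_*e^{Ct}\Big({\mathcal Y}_j(0)+C\int_0^t\big(\|\Phi_1\|_{H^j}^2+\|\Phi_2\|_{H^{j-1}}^2\big)\Big).
\label{eq:parest}
\end{equation}
The constant $C_*$ depends on the coefficients only through the upper and lower bounds of $k_0$ and $k_1$. The estimate is uniform along the segment joining $(k_1,\Xi,{\mathsf A})$ to $(1,0,\nu\,\mathrm{Id})$. At that endpoint, \eqref{eq:par} decouples into the heat and Stokes equations. So the method of continuity gives a unique solution of \eqref{eq:par}.

\medskip
\emph{Step 2: the nonlinear system.} We have $h=\nx\cdot(k_F\nx\Omega)+k_F|\nx\Omega|^2\Omega$. We use this formula to define $h$ for $|\Omega|\ge\frac12$, and we evaluate $\Xi$ and $\fa_0$ at $\Omega/|\Omega|$. By \eqref{eq:sigL}, equations \eqref{eq:el2}-\eqref{eq:el3} take the form \eqref{eq:par} for $(d,w)=(\Omega,u)$, with
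$$ k_0=k_F,\qquad k_1=\frac{k_F}{\rho\gamma_1},\qquad{\mathsf A}\xi:\xi'=\nu\,\xi:\xi'+\kappa\,\fa_0(\xi^\circ,\xi'^\circ). $$
Here $\xi^\circ$ is the trace-free symmetric part of $\xi$. The coercivity of $\mathsf A$ follows from Proposition \ref{prop:pos}. The source $\Phi_1$ is a smooth function of $(\rho,\Omega,u,\nx\rho,\nx\Omega)$, and $\Phi_2$ is the divergence of such a function.

Given $(\Omega,u)$, we first solve $D_t\rho=0$. The range of $\rho$ is preserved, and $\|\rho\|_{H^{s+1}}$ grows at most by the factor $\exp(C\int_0^t\|u\|_{H^{s+1}})$. We then solve \eqref{eq:par} with coefficients and sources evaluated at $(\rho,\Omega,u)$. By \eqref{eq:parest} with $j=s$, on a short time interval this map preserves a ball of $L^\infty(H^{s+1}\times H^s)\cap L^2(H^{s+2}\times H^{s+1})$. It also preserves the condition $|\Omega|\ge\frac12$.

For the difference $(\hat\rho,\hat\Omega,\hat u)$ of two inputs, we have $\|\hat\rho(t)\|_{H^1}\le C\int_0^t\|\hat u\|_{H^1}$. The difference of the outputs solves \eqref{eq:par} with sources bounded in $L^2\times H^{-1}$ by $C(\|\hat\rho\|_{H^1}+\|\hat\Omega\|_{H^1}+\|\hat u\|_{L^2})$. By \eqref{eq:parest} with $j=0$, the map is a contraction in the lower norm for short times. This gives local existence and uniqueness.

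By Moser's inequalities, the estimates at each higher level are linear in the highest norms. So smoothness is propagated. Finally, $\theta=|\Omega|^2-1$ satisfies
\begin{equation}
\rho\gamma_1D_t\theta=\nx\cdot(k_F\nx\theta)+2k_F|\nx\Omega|^2\theta,
\label{eq:constraint}
\end{equation}
so $\theta=0$. This proves (i).

\medskip
\emph{Step 3: the linearized system.} Its unknown $(r,d,w)$ satisfies a transport equation $D_tr+w\cdot\nx\rho=\Phi_0$ coupled to \eqref{eq:par}. The sources in \eqref{eq:par} contain additional linear terms, bounded in $H^s\times H^{s-1}$ by $C(\|r\|_{H^{s+1}}+\|d\|_{H^{s+1}}+\|w\|_{H^s})$. The iteration of Step 2 applies for every $s$, with a time step independent of the data. This gives a smooth solution on $[0,T]$.

Since the director source is orthogonal to $\Omega$, the function $2\Omega\cdot d$ solves \eqref{eq:constraint}. It vanishes initially, hence for all times. \qed

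\section{Appendix to Section \ref{sec:rem} on the kinetic system}
\label{app:rem}

\subsection{Proof of Lemma \ref{lem:L}}

For $R=0$ the claims follow by integration by parts. For $R>0$, the symbol of $\LL$ is $R^{-2}\int K(z)(1-\cos(R\xi\cdot z))\,dz$. It is comparable to $\min(|\xi|^2,R^{-2})$, which gives the first two inequalities.

Write $\delta_zm=m(\cdot+z)-m$. Then
$$ (\LL m,m')=\frac1{2R^2}\int K_R(z)\,(\delta_zm,\delta_zm')\,dz . $$
The product estimate follows from $|\delta_z(\phi m)|\le\|\phi\|_{L^\infty}|\delta_zm|+|z|\,\|\nx\phi\|_{L^\infty}|m|$. Next, $\delta_z(u\cdot\nx m)=(u\cdot\nx+\delta_zu\cdot\nabla_z)\delta_zm$. Integrating by parts in $x$ and $z$, we get
$$ |(\LL m,u\cdot\nx m)|\le\frac{\|\nx u\|_{L^\infty}}{4R^2}\int|z|\,|\nabla K_R(z)|\,\|\delta_zm\|^2dz . $$
By Plancherel's theorem, $R^{-2}$ times the last integral is a quadratic form with symbol at most $C\min(|\xi|^2,R^{-2})$. It is therefore bounded by $C(\LL m,m)$. \qed

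\subsection{Proof of Lemma \ref{lem:local}}

Here constants may depend on $\ve$ and $\vartheta$. The operator $\LL$ is bounded on every $H^s$. After an integration by parts, $\Sigma[J(f)]$ involves only moments of $f$.

Let $(f^j,u^j)$ be given, with $f^j\ge0$. Define $u^{j+1}$ by \eqref{eq:ns} with $f=f^j$ and convection term $u^j\cdot\nx u^j$. This is a coercive linear Stokes system. Then define $f^{j+1}$ by \eqref{eq:doi} with $u=u^{j+1}$ and with $M_f$ replaced by $M_{f^j}$. Along each trajectory of $u^{j+1}$, this is a linear Fokker-Planck equation on $\Sp$. Hence $f^{j+1}$ exists and is nonnegative. The energy estimates are
\begin{align*}
\frac d{dt}\|u^{j+1}\|_{H^s}^2+\nu\|\nx u^{j+1}\|_{H^s}^2&\le C_j\big(1+\|u^{j+1}\|_{H^s}^2\big),\\
\frac d{dt}\|f^{j+1}\|_{{\mathbf H}^s}^2+\frac1\ve\|\no f^{j+1}\|_{{\mathbf H}^s}^2&\le\big(C_j+C\|\nx u^{j+1}\|_{H^s}^2\big)\big(1+\|f^{j+1}\|_{{\mathbf H}^s}^2\big),
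\end{align*}
where $C_j$ is a polynomial in $\|f^j\|_{{\mathbf H}^s}$ and $\|u^j\|_{H^s}$. As long as $\int_0^tC_j\le1$, the first inequality bounds $u^{j+1}$ and $\int\|\nx u^{j+1}\|_{H^s}^2$ in terms of the data only. The second then does the same for $f^{j+1}$. So the iterates are bounded on an interval $[0,t_0]$ that depends only on the norm of the data.

Let $(\hat f^j,\hat u^j)$ be the differences of consecutive iterates. The $L^2$ estimates give
\begin{align*}
\sup\|\hat u^{j+1}\|^2+\int_0^{t_0}\|\hat u^{j+1}\|_{H^1}^2&\le Ct_0\sup\big(\|\hat f^j\|^2+\|\hat u^j\|^2\big),\\
\sup\|\hat f^{j+1}\|^2&\le C\int_0^{t_0}\big(\|\hat u^{j+1}\|_{H^1}^2+\|\hat f^j\|^2\big).
\end{align*}
So the scheme converges for small $t_0$. Higher $x$-regularity is propagated because, by Moser's inequalities, the higher estimates are linear in the highest norms. Regularity in $\omega$ follows from the parabolic estimate on $\Sp$, since the drift is polynomial in $\omega$. As $t_0$ depends only on the ${\mathbf H}^s\times H^s$ norm of the data, the continuation criterion follows. \qed

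\end{document}
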